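\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Properly discontinuous isometric group actions]
{Properly discontinuous isometric group actions on inhomogeneous pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give growth conditions under which an inhomogeneous pseudo-Riemannian manifold of arbitrary signature admits no properly discontinuous isometric action of an infinite group. The rates of growth are optimal in every signature. In the Lorentzian case, the uniform exponential expansion assumed by Mukuno is replaced by the condition that the volume element of all distant slices exceeds that of one fixed slice.
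\end{abstract}
\maketitle

\section{Introduction.}
An action of a group $\Gamma$ on a manifold $M$ is \emph{properly discontinuous} if each compact set $K\subset M$ meets $\phi(K)$ for only finitely many $\phi\in\Gamma$. Every discrete group of isometries of a Riemannian manifold acts in this way, and by Borel~\cite{Bo} a Riemannian symmetric space even has compact Clifford--Klein forms. Indefinite metrics behave differently. The \emph{Calabi--Markus phenomenon} is said to occur in a pseudo-Riemannian manifold if every group acting on it isometrically and properly discontinuously is finite. Below, signature $(p,q)$ means $p$ positive and $q$ negative directions, and $p,q\geq1$.

\begin{theorem}[Calabi--Markus~\cite{CM} for $q=1$, Wolf~\cite{Wo}]\label{tm:CMW}
If $p\geq q$, the Calabi--Markus phenomenon occurs in the pseudo-sphere $O(p+1,q)/O(p,q)$.
\end{theorem}

Kobayashi~\cite{Ko1} showed that it occurs in a homogeneous space $G/H$ of reductive type exactly when $G$ and $H$ have the same real rank. In~\cite{Ko2} he conjectured an analogue of Theorem~\ref{tm:CMW}, for all $p\geq q$, under a positive lower bound on the sectional curvature. In dimension at least three such a bound forces the curvature to be constant (Kulkarni~\cite{Ku}). Mukuno obtained inhomogeneous examples by imposing a growth condition instead.

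\begin{theorem}[Mukuno~\cite{Mu1}]\label{tm:Mu}
Let $F$ be a connected closed manifold of dimension $n$, and $M^{1,n}=(\R\times F,\,-dt^2+g_t)$. If there are $t_0,c>0$ such that $(t/|t|)\,\partial_tg_t\geq 2c\,g_t$ for $|t|\geq t_0$, then the Calabi--Markus phenomenon occurs in $M^{1,n}$.
\end{theorem}

His later papers~\cite{Mu2,Mu3} treat fundamental groups under a lower bound on the curvature tensor. Garc\'{\i}a-Heveling and Zeghib~\cite{GZ1,GZ2} describe the isometries and conformal transformations of causal spacetimes without observer horizons; the manifolds of Theorem~\ref{tm:Mu} do have such horizons. The arguments of~\cite{Mu1,GZ1,GZ2} rest on a time orientation, and we know of no counterpart of Theorem~\ref{tm:Mu} for $q\geq2$. We therefore consider

\begin{problem}
In signature $(p,q)$, how much growth is needed to force the Calabi--Markus phenomenon?
\end{problem}

We work in the following class. Let $F$ be a connected closed manifold of dimension $p$, and $(B,g_B)$ a connected complete Riemannian manifold of dimension $q$ with a base point $o$. Let $\pi:M\to F$ be a bundle with fiber $B$ whose structure group consists of the isometries of $B$ fixing $o$, and choose a connection with this structure group. Then $TM=\cT\oplus\cS$, where $\cT$ is tangent to the fibers and $\cS$ is the distribution of the connection. Let $h$ be any metric such that
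\[
\cT\perp\cS,\qquad h|_{\cT}=-g_B,\qquad h|_{\cS}\ \text{is positive definite}.
\]
We write $M^{q,p}=(M,h)$. The basic example is
\begin{equation}\label{eq:product}
(B\times F,\,-g_B+g_b),
\end{equation}
where $\{g_b\}_{b\in B}$ is an arbitrary smooth family of Riemannian metrics of $F$. It includes $M^{1,n}$ and the pseudo-spheres. In general $\cS$ need not be integrable.

We identify $F$ with the section defined by $o$, which is tangent to $\cS$, and give it the induced metric. Let $r:M\to[0,\infty)$ be the distance from $o$ within each fiber. The sets $K_T=\{r\leq T\}$ are compact. For $z\in M$, let $\lambda_1(z)\leq\dots\leq\lambda_p(z)$ be the singular values of the lift $T_{\pi(z)}F\to\cS_z$, and put
\[
\Lambda_k=\lambda_1\lambda_2\cdots\lambda_k,\qquad \Lambda_0=1.
\]
Thus $\Lambda_k$ is the least factor by which the lift multiplies $k$-dimensional volume. In~\eqref{eq:product}, the $\lambda_i^2$ are the eigenvalues of $g_b$ with respect to $g_o$. Finally, set
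\[
m=\max\{0,\,p-q+1\}.
\]
Our main result is

\begin{theorem}\label{tm:main}
Let $T\geq0$, $\kappa\geq0$ and $1\leq k\leq p$. Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $k\leq m$, and $\Lambda_k>1$ outside $K_T$;
\item[(ii)] $k>m$, the sectional curvature of $B$ is at least $-\kappa^2$, and $\Lambda_k>e^{(k-m)\kappa r}$ outside $K_T$;
\item[(iii)] $k>m$, the sectional curvature of $B$ is at least $-\kappa^2$, $F$ is totally geodesic, and $\Lambda_k>\cosh^{k-m}(\kappa r)$ outside $K_T$.
\end{enumerate}
Then $\phi(F)\cap K_T\neq\emptyset$ for every isometry $\phi$ of $M^{q,p}$. In particular, the Calabi--Markus phenomenon occurs in $M^{q,p}$.
\end{theorem}

For instance, if $p\geq q$, the phenomenon occurs in~\eqref{eq:product} as soon as $g_b>g_o$ for all $b$ outside a compact set. No rate, monotonicity or curvature bound is required. If $q=1$, or more generally if $B$ has non-negative curvature and $p,q$ are arbitrary, it is enough that the volume element of $g_b$ exceed that of $g_o$ for these $b$. The hypothesis of Theorem~\ref{tm:Mu} gives $g_t\geq e^{2c(|t|-t_0)}g_{\pm t_0}$ for $\pm t\geq t_0$, so that theorem is a special case.

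The bounds are attained for every $p$, $q$, $k$ and $\kappa$.

\begin{proposition}\label{pr:sharp}
For any $p,q\geq1$ and $\kappa\geq0$ there is a manifold~\eqref{eq:product}, with $B$ of constant curvature $-\kappa^2$ and $F$ totally geodesic, on which $\mathbb{Z}$ acts isometrically and properly discontinuously, and for which
\[
\Lambda_k=1\quad(k\leq m),\qquad \Lambda_k=\cosh^{k-m}(\kappa r)\quad(k>m).
\]
\end{proposition}

Hence (i) and (iii) are exactly sharp, the range $k\leq m$ in (i) cannot be enlarged, and (ii) is sharp up to the constant factor $2^{k-m}$. The main theorem also gives a version of Theorem~\ref{tm:CMW} in variable curvature.

\begin{corollary}\label{co:curv}
Let $\kappa\geq0$. Suppose that $F$ is totally geodesic, and that the sectional curvature of $M^{q,p}$ is greater than $\kappa^2$ on each plane spanned by a vector of $\cS$ and a vector of $\cT$. If $p<q$, suppose also that $B$ has sectional curvature at least $-\kappa^2$. Then $\phi(F)\cap F\neq\emptyset$ for every isometry $\phi$.
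\end{corollary}

We add two complements. The first determines all exceptions in the Lorentzian case. It is analogous to the dichotomy between escaping and non-escaping transformations in~\cite{GZ2}, but it allows horizons.

\begin{proposition}\label{pr:Lor}
Let $M=(\R\times F,\,-dt^2+g_t)$, where $\{g_t\}$ is arbitrary, and let $v(t)$ be the volume of $(F,g_t)$. The Calabi--Markus phenomenon fails in $M$ if and only if $M$ is an infinite cyclic isometric covering of a closed Lorentzian manifold. In that case there are $a,b,V>0$ such that
\[
\int_s^{s+a}v(t)\,dt\leq V\leq\int_s^{s+b}v(t)\,dt\qquad(s\in\R).
\]
In particular, the phenomenon occurs if $v(t)$ tends to $\infty$ or to $0$ at one end of $\R$.
\end{proposition}

The second shows that no fibration is needed if one keeps an infinitesimal hypothesis of the kind used in Theorem~\ref{tm:Mu}.

\begin{proposition}\label{pr:concave}
Let $\rho:M\to[0,\infty)$ be a smooth proper function on a pseudo-Riemannian manifold, and $T\geq0$. Suppose that, wherever $\rho>T$, we have $d\rho\neq0$ and $\Hess\rho$ is negative definite on some subspace of $\ker d\rho$ of dimension at least $\frac12\dim M$. Then the Calabi--Markus phenomenon occurs in $M$.
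\end{proposition}

We do not know whether the total geodesy of $F$ can be dropped from (iii), or whether Theorem~\ref{tm:main} has a version without the bundle structure. Nor do we obtain the phenomenon from curvature assumptions alone.

The proof studies a shortest timelike geodesic between $F$ and $\phi(F)$. Combining such a geodesic with a dimension count is the idea of Frankel's intersection theorem~\cite{Fr}. Our additional ingredient is a determinant inequality, Lemma~\ref{le:det}, which turns the second variation into a bound on $\Lambda_k$ at the two ends of the geodesic. Section~\ref{sec:geod} estimates Jacobi fields along timelike geodesics. The main theorem and its corollary are proved in Section~\ref{sec:main}, and the three propositions in Section~\ref{sec:prop}.

\section{Timelike Geodesics in $M^{q,p}$.}\label{sec:geod}
A geodesic $\gamma$ is called \emph{radial} if $\gamma(0)\in F$, $\dot\gamma(0)\perp F$ and $h(\dot\gamma,\dot\gamma)=-1$. Put $R_s=R(\,\cdot\,,\dot\gamma(s))\dot\gamma(s)$, with the sign for which the Jacobi equation is $\ddot J+R_sJ=0$. On a spacelike subspace we write $\langle\ ,\ \rangle$ for $h$, and $P^*$ for the adjoint of an operator $P$. The compression of $P$ to a subspace $W$, that is, $P|_W$ followed by the orthogonal projection onto $W$, is denoted by $P_W$. The determinant on the zero space is $1$.

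\begin{lemma}\label{le:split}
The fibers of $\pi$ are totally geodesic, so a radial geodesic $\gamma$ is defined on $\R$ and stays in one fiber. Along $\gamma$, both $\cS$ and $\cT$ are parallel and invariant under $R_s$. On $\cT$, the operator $R_s$ is the Jacobi operator of $(B,g_B)$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the lift to $\cS$ of a vector field on $F$. Its flow maps fibers isometrically onto fibers. Hence, for any section $\eta$ of $\cT$,
\[
0=(\mathcal{L}_\zeta h)(\eta,\eta)=2h(\nabla_\eta\zeta,\eta)=-2h(\zeta,\nabla_\eta\eta).
\]
Thus the fibers are totally geodesic. The assertions on $\cT$ follow, because $g_B$ is complete and has the same connection as $-g_B$. Those on $\cS=\cT^\perp$ follow because $R_s$ is self-adjoint.
\end{proof}

Fix a radial geodesic $\gamma$, and identify the tangent spaces along it by Levi-Civita parallel translation. Then $\cS$ becomes a fixed Euclidean space. The lift $T_{\gamma(0)}F\to\cS_{\gamma(s)}$ becomes an invertible operator $Y(s)$ on it, with $Y(0)=I$ and with singular values $\lambda_i(\gamma(s))$. Put $A=\dot YY^{-1}$.

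\begin{lemma}\label{le:Jacobi}
We have $\ddot Y+R_sY=0$, and $A(s)$ is symmetric. If $c(u)$ is a curve everywhere tangent to $\cS$, with $c(0)=\gamma(s)$ and $\dot c(0)=w$, then
\begin{equation}\label{eq:acc}
h(\nabla_u\dot c(0),\,\dot\gamma(s))=-\langle A(s)w,\,w\rangle.
\end{equation}
If $F$ is totally geodesic, then $A(0)=0$.
\end{lemma}
\begin{proof}
Take a curve in $F$ starting at $\gamma(0)$ with velocity $w_0$, and let $\sigma_u$ be the transport of the fiber along it by the connection of the bundle. The map $f(u,s)=\sigma_u(\gamma(s))$ is a variation through radial geodesics, and its variation field is $Y(s)w_0$. This gives the Jacobi equation. Moreover $A(0)w_0=\nabla_u\partial_sf(0,0)$, so $A(0)$ is, up to sign, the shape operator of $F$ in the direction $\dot\gamma(0)$. In particular it is symmetric. The Wronskian $Y^*\dot Y-\dot Y^*Y$ is constant, hence zero, and so $A(s)$ is symmetric.

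For~\eqref{eq:acc}, take $\pi\circ c$ as the curve in $F$. Then $c(u)=f(u,s)$. Differentiating $h(\partial_uf,\partial_sf)=0$ in $u$ gives
$h(\nabla_u\partial_uf,\partial_sf)=-h(\partial_uf,\nabla_s\partial_uf)$, which is~\eqref{eq:acc}.
\end{proof}

We recall a classical formula (compare Green~\cite{Gr}). Let $Y$ be any invertible solution of the Jacobi equation for which $A=\dot YY^{-1}$ is symmetric. We do not assume $Y(0)=I$ here. Put
\begin{equation}\label{eq:Z}
N(s)=\int_0^s(Y^*Y)^{-1}\,du,\qquad Z(s)=Y(s)N(s)Y(0)^*.
\end{equation}
Direct differentiation gives
\begin{equation}\label{eq:Zdot}
\dot Z=AZ+(Y^*)^{-1}Y(0)^*,
\end{equation}
and shows that $Z$ is the solution of the Jacobi equation with $Z(0)=0$ and $\dot Z(0)=I$. For $s\neq0$ the operator $N(s)$ is definite, so $Z(s)$ is invertible. If a subspace $W$ is invariant under every $R_s$, then $Z(s)$ preserves both $W$ and its orthogonal complement.

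In the rest of the paper, $\mu(s)$ denotes $\cosh(\kappa s)$ if $F$ is totally geodesic, and $e^{\kappa s}$ otherwise. We return to the lift $Y$.

\begin{lemma}\label{le:growth}
Let $W\subset\cS$ be a subspace of dimension $l$ invariant under every $R_s$, and $U$ its orthogonal complement in $\cS$. Let $L>0$ and $E=Y(L)^{-1}$. Then $E_W$ is invertible, and
\begin{equation}\label{eq:growth1}
\Lambda_l(\gamma(L))\leq|\det E_W|^{-1}.
\end{equation}
If $R_s\geq-\kappa^2$ on $U$ for all $s\in\R$, then for $l<k\leq p$,
\begin{equation}\label{eq:growth2}
\Lambda_k(\gamma(L))\leq\mu(L)^{k-l}\,|\det E_W|^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
For $s\neq0$, formula~\eqref{eq:Z} gives $(Y^{-1})_W=N_W(Z_W)^{-1}$, which is invertible. Put $X(s)=Y(s)_U$. If $u\in U$ and $X(s)u=0$, then $w=Y(s)u$ lies in $W$ and $(Y(s)^{-1})_Ww=0$. Hence $w=0$ and $u=0$. Together with $X(0)=I$, this shows that $X(s)$ is invertible for all $s\in\R$.

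Let $l\leq k\leq p$. Take an orthonormal basis $w_1,\dots,w_l$ of $W$ and orthonormal vectors $u_1,\dots,u_{k-l}$ in $U$, and set
\[
\xi=Ew_1\wedge\dots\wedge Ew_l\wedge u_1\wedge\dots\wedge u_{k-l}.
\]
Pairing $\xi$ with $w_1\wedge\dots\wedge w_l\wedge u_1\wedge\dots\wedge u_{k-l}$ shows that $|\xi|\geq|\det E_W|$. The image of $\xi$ under $Y(L)$ is
\[
w_1\wedge\dots\wedge w_l\wedge X(L)u_1\wedge\dots\wedge X(L)u_{k-l}.
\]
Therefore
\[
\Lambda_k(\gamma(L))\leq\|X(L)\|^{k-l}\,|\det E_W|^{-1},
\]
where the first factor on the right is absent for $k=l$. This proves~\eqref{eq:growth1}.

It remains to show that $\|X(L)\|\leq\mu(L)$ when $R_s\geq-\kappa^2$ on $U$. The projection onto $U$ commutes with $R_s$, so $X$ solves the Jacobi equation on $U$. As $\dot X(0)=A(0)_U$ is symmetric, so is $C=\dot XX^{-1}$, and $\dot C+C^2+R_s=0$ on $U$. For a fixed unit vector $u\in U$, the function $a=\langle Cu,u\rangle$ thus satisfies
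\[
\dot a\leq\kappa^2-a^2\qquad\text{on }\R.
\]
If $a(s_0)>\kappa$, then $a$ would blow up at a finite time before $s_0$. Hence $a\leq\kappa$; this is the standard Riccati bound, used also in~\cite{Gr,Mu2}. If $F$ is totally geodesic, then $a(0)=0$, and comparison gives $a(s)\leq\kappa\tanh(\kappa s)$ for $s\geq0$. In both cases $C\leq\dot\mu/\mu$ on $[0,L]$. It follows that $\frac{d}{ds}\log|Xu|\leq\dot\mu/\mu$ for every non-zero $u\in U$, and integration gives $\|X(L)\|\leq\mu(L)$.
\end{proof}

\section{Proof of The Main Result.}\label{sec:main}
Let $\phi$ be an isometry of $M^{q,p}$. Carrying the bundle structure by $\phi$, we obtain a second structure of the same kind on $(M,h)$. We mark its objects with a tilde; for example,
\[
\tilde F=\phi(F),\qquad\tilde\cS=\phi_*\cS,\qquad\tilde r=r\circ\phi^{-1},\qquad\tilde\Lambda_k=\Lambda_k\circ\phi^{-1}.
\]
Put $L=\min_{\tilde F}r$, and assume that $L>0$. Choose $z\in\tilde F$ with $r(z)=L$, and a radial geodesic $\gamma$ with $\gamma(L)=z$. Write $x=\gamma(0)$ and $\nu=\dot\gamma(L)$.

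\begin{lemma}\label{le:normal}
The geodesic $s\mapsto\gamma(L-s)$ is radial for the second structure, and $\tilde r(x)=L$.
\end{lemma}
\begin{proof}
To avoid the cut locus we use the barrier of Calabi~\cite{Ca}. On the fiber over $x$, put
\[
\hat r=L-\epsilon+d_B(\gamma(L-\epsilon),\,\cdot\,).
\]
For small $\epsilon>0$, this function is smooth near $z$. It satisfies $\hat r\geq r$ and $\hat r(z)=L$, and its $g_B$-gradient at $z$ is $\nu$.

Let $c(u)$ be a curve in $\tilde F$ with $c(0)=z$, and $\sigma_u$ the transport along $\pi\circ c$ by the connection of the first bundle. Write
\begin{equation}\label{eq:beta}
c(u)=\sigma_u(\beta(u)),
\end{equation}
where $\beta$ is a curve in the fiber over $x$. Since $\sigma_u$ preserves $r$, we have
\begin{equation}\label{eq:min}
\hat r(\beta(u))\geq r(c(u))\geq L=\hat r(\beta(0)).
\end{equation}
Hence $g_B(\dot\beta(0),\nu)=0$. As $\dot\beta(0)$ is the $\cT$-component of $\dot c(0)$, we obtain $\nu\perp\tilde F$. This is the first assertion.

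It follows that $\min_F\tilde r\leq\tilde r(x)\leq L$. Since $F$ and $\tilde F$ are disjoint, $\min_F\tilde r$ is positive. We may therefore exchange the two structures, which gives $L\leq\min_F\tilde r$. Thus $\tilde r(x)=L$.
\end{proof}

By Lemma~\ref{le:split}, both $\cS$ and $\tilde\cS$ are parallel along $\gamma$ and invariant under every $R_s$. The same is then true of
\[
W=\cS\cap\tilde\cS.
\]
Both spaces lie in $\dot\gamma^\perp$, which has dimension $p+q-1$. Consequently
\begin{equation}\label{eq:dim}
l=\dim W\geq m.
\end{equation}
Let $\tilde Y(s)$ be the lift $T_z\tilde F\to\tilde\cS_{\gamma(s)}$ for the second structure, so that $\tilde Y(L)=I$. Put $\tilde A=\dot{\tilde Y}\tilde Y^{-1}$, the derivative being taken with respect to $s$. Reversing the parameter changes the sign of both sides of~\eqref{eq:acc}. Hence~\eqref{eq:acc} holds for $\tilde A$ and curves tangent to $\tilde\cS$.

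\begin{lemma}\label{le:second}
$A(L)_W\leq\tilde A(L)_W$.
\end{lemma}
\begin{proof}
Let $w\in W$, regarded as a vector at $z$. Choose a curve $c$ in $\tilde F$ with $c(0)=z$ and $\dot c(0)=w$, and define $\beta$ by~\eqref{eq:beta}. Since $w\in\cS_z$, we have $\dot\beta(0)=0$. Then~\eqref{eq:min} gives $g_B(\ddot\beta(0),\nu)\geq0$, that is, $h(\ddot\beta(0),\nu)\leq0$.

The curve $c_0(u)=\sigma_u(z)$ is tangent to $\cS$ and has initial velocity $w$. Using $\dot\beta(0)=0$ again, we find
\[
\nabla_u\dot c(0)=\nabla_u\dot c_0(0)+\ddot\beta(0).
\]
Take the product with $\nu$, and apply~\eqref{eq:acc} to $c$ in the second structure and to $c_0$ in the first. The result is $-\langle\tilde A(L)w,w\rangle\leq-\langle A(L)w,w\rangle$.
\end{proof}

The operators $A$ and $\tilde A$ need not preserve $W$, so their compressions need not satisfy a common Riccati equation. We compare them instead with the Jacobi fields that vanish at $x$, which do respect $W$.

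\begin{lemma}\label{le:det}
Put $E=Y(L)^{-1}$ and $\tilde E=\tilde Y(0)^{-1}$. Then
\[
\det E_W\cdot\det\tilde E_W\geq1.
\]
\end{lemma}
\begin{proof}
We may assume $W\neq0$. Define $N,Z$ from $Y$, and $\tilde N,\tilde Z$ from $\tilde Y$, by~\eqref{eq:Z}. On $W$, the operators $Z$ and $\tilde Z$ solve the same equation with the same initial values, so they agree there. Set
\[
D=Z(L)_W=\tilde Z(L)_W,\qquad Q=\dot Z(L)_W\,D^{-1}.
\]
In what follows everything is evaluated at $s=L$. Since $Y(0)=I$ and $\tilde Y(L)=I$, formulas~\eqref{eq:Z} and~\eqref{eq:Zdot} read
\[
\dot ZZ^{-1}-A=E^*Z^{-1},\qquad
\dot{\tilde Z}\tilde Z^{-1}-\tilde A=\tilde N^{-1},\qquad
\tilde N=\tilde Z\tilde E^*.
\]
The operators $Z$ and $\tilde Z$ preserve $W$ and its orthogonal complements in $\cS$ and $\tilde\cS$, respectively. Compression to $W$ therefore gives
\[
Q-A_W=(E_W)^*D^{-1},\qquad
Q-\tilde A_W=(\tilde N^{-1})_W,\qquad
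\tilde N_W=D(\tilde E_W)^*.
\]
The second identity shows that $Q$ is symmetric. As $\tilde N$ is positive definite, we have $(\tilde N^{-1})_W\geq(\tilde N_W)^{-1}$ by the Schur complement formula. Lemma~\ref{le:second} now yields the inequalities of symmetric operators
\[
(E_W)^*D^{-1}=Q-A_W\geq Q-\tilde A_W\geq(\tilde N_W)^{-1}>0.
\]
Taking determinants, we conclude that
\[
1\leq\frac{\det E_W}{\det D}\cdot\det\tilde N_W=\det E_W\cdot\det\tilde E_W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Suppose that $\phi(F)\cap K_T=\emptyset$. Then $L>T\geq0$, and the preceding lemmas apply. Since $r(z)=\tilde r(x)=L$, the growth hypothesis holds for $\Lambda_k(z)$ and for $\tilde\Lambda_k(x)$, with $r=L$ in both cases. We apply Lemma~\ref{le:growth} to $\gamma$ in the first structure and to $s\mapsto\gamma(L-s)$ in the second. The operators called $E$ in that lemma are then $E$ and $\tilde E$.

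First suppose that $l\geq k$. By~\eqref{eq:dim}, this is always so under (i). Each of (i)--(iii) implies $\Lambda_k(z)>1$. Hence $\lambda_k(z)>1$, and so $\Lambda_l(z)>1$. In the same way $\tilde\Lambda_l(x)>1$. However,~\eqref{eq:growth1} and Lemma~\ref{le:det} give $\Lambda_l(z)\tilde\Lambda_l(x)\leq1$, a contradiction.

Next suppose that $l<k$, so that (ii) or (iii) holds. Let $U$ be the orthogonal complement of $W$ in $\cS$, and $\Pi$ the projection onto $\tilde\cT$ along $\tilde\cS$. By Lemma~\ref{le:split}, $\Pi$ commutes with $R_s$. It is injective on $U$, because $U\cap\tilde\cS=0$. Therefore every eigenvalue of the symmetric operator $R_s|_U$ is an eigenvalue of $R_s|_{\tilde\cT}$, which is a Jacobi operator of $B$. Thus $R_s\geq-\kappa^2$ on $U$ for all $s\in\R$. By symmetry, the same bound holds on the orthogonal complement of $W$ in $\tilde\cS$. From~\eqref{eq:growth2}, Lemma~\ref{le:det} and~\eqref{eq:dim} we obtain
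\[
\Lambda_k(z)\tilde\Lambda_k(x)\leq\mu(L)^{2(k-l)}\leq\mu(L)^{2(k-m)}.
\]
This contradicts (ii) as well as (iii).

We have shown that $\phi(F)$ meets $K_T$. Since $F\subset K_T$, the compact set $K_T$ meets its image under every isometry. A group acting isometrically and properly discontinuously is therefore finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:curv}]
Along a radial geodesic, the assumption says that $R_s<-\kappa^2$ on $\cS$. For a unit vector $w$, put $y(s)=|Y(s)w|$. Then $y(0)=1$, $\dot y(0)=0$, and
\[
\ddot y\geq-\langle R_sYw,Yw\rangle/y>\kappa^2y.
\]
Hence $y(s)>\cosh(\kappa s)$ for $s>0$, and so $\Lambda_1>\cosh(\kappa r)$ outside $K_0=F$. Apply Theorem~\ref{tm:main} with $T=0$ and $k=1$, using (i) if $p\geq q$ and (iii) if $p<q$.
\end{proof}

\section{Proofs of Propositions~\ref{pr:sharp}, \ref{pr:Lor} and~\ref{pr:concave}.}\label{sec:prop}
\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
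If $q=1$ or $\kappa=0$, take the metric product of $(\R^q,-g_{\R^q})$ and $S^p$, together with a translation of $\R^q$.

Otherwise we may rescale so that $\kappa=1$. Put $j=p-m=\min\{p,q-1\}\geq1$, and consider the pseudo-sphere
\[
\Sigma=\{(x,y)\in\R^{j+1}\times\R^q\mid|x|^2-|y|^2=1\}
\]
with the metric $|dx|^2-|dy|^2$. Writing $|y|=\sinh r$, we identify it with
\[
(\mathbb{H}^q\times S^j,\,-g_{\mathbb{H}^q}+\cosh^2r\;g_{S^j}).
\]
Let $M$ be the metric product $\Sigma\times S^m$, the second factor being omitted if $m=0$. It has the form~\eqref{eq:product} with $B=\mathbb{H}^q$, and $F=\{r=0\}$ is totally geodesic. The $\lambda_i$ are $1$ with multiplicity $m$ and $\cosh r$ with multiplicity $j$. This gives the stated values of $\Lambda_k$.

Since $j+1\leq q$, we can write $y=(y',y'')$ with $y'\in\R^{j+1}$. The equation of $\Sigma$ becomes $(x+y')\cdot(x-y')=1+|y''|^2$, so $x+y'$ never vanishes on $\Sigma$. The linear map
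\[
(x+y',\,x-y',\,y'')\longmapsto(2(x+y'),\,\tfrac12(x-y'),\,y'')
\]
defines an isometry of $\Sigma$, and hence of $M$. It adds $\log2$ to the continuous function $\log|x+y'|$. It therefore generates an infinite cyclic group acting properly discontinuously. This is the familiar failure of Theorem~\ref{tm:CMW} for $p<q$.
\end{proof}

For $q\geq2$ and $\kappa>0$, the volume of $(F,g_b)$ in this example tends to infinity with $r$. Thus the volume criterion of Proposition~\ref{pr:Lor} does not extend to these signatures.

\begin{proof}[Proof of Proposition~\ref{pr:Lor}]
The deck group of an infinite cyclic covering acts properly discontinuously, so one implication is clear. Conversely, suppose that an infinite group acts isometrically and properly discontinuously. The elements preserving time orientation form a subgroup of index at most two. One of them, say $\phi$, therefore satisfies $\phi(F_0)\cap F_0=\emptyset$, where $F_s=\{s\}\times F$.

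Put $f=t\circ\phi-t$. The gradients of $t$ and $t\circ\phi$ are unit timelike vector fields with the same time orientation, and their integral curves are complete geodesics. At a critical point of $f|_{F_s}$ both are normal to $F_s$, so they coincide. The line $\R\times\{x\}$ through that point is then tangent to both gradients everywhere, and $f$ is constant on it. Hence each critical value of $f|_{F_s}$ is attained on every slice. It follows that $a=\min_{F_s}f$ and $b=\max_{F_s}f$ do not depend on $s$.

Since $F$ is connected and $f$ has no zero on $F_0$, the numbers $a$ and $b$ have the same sign. After replacing $\phi$ by $\phi^{-1}$ if necessary, we have
\[
0<a\leq t\circ\phi-t\leq b\qquad\text{on }M.
\]
Thus $\phi$ generates a free and properly discontinuous action of $\mathbb{Z}$. Each orbit meets $\{s\leq t<s+a\}$ at most once, and meets $\{s\leq t\leq s+b\}$ at least once. The quotient is therefore closed, and its volume $V$ satisfies the stated inequalities.
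\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:concave}]
Let $\phi$ be an isometry and $\tilde\rho=\rho\circ\phi^{-1}$. The proper function $\max\{\rho,\tilde\rho\}$ attains its minimum $\tau$ at some point $z$. It is enough to show that $\tau\leq T$, for then the compact set $\{\rho\leq T\}$ meets its image under $\phi$.

Suppose that $\tau>T$. If $\rho(z)$ and $\tilde\rho(z)$ were different, the larger of the two functions would have a local minimum at $z$ with value $\tau$, which is impossible. Hence $\rho(z)=\tilde\rho(z)=\tau$. No tangent vector at $z$ makes both $d\rho$ and $d\tilde\rho$ negative, so these non-zero covectors have the same kernel. This kernel has dimension $\dim M-1$. The subspaces of it on which $\Hess\rho$ and $\Hess\tilde\rho$ are assumed to be negative definite therefore share a non-zero vector $w$. Both $\rho$ and $\tilde\rho$ are less than $\tau$ at $\exp_z(sw)$ for small $s\neq0$. This contradicts the definition of $\tau$.
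\end{proof}

\end{document}
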